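\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ohs}{\mathcal{O}^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\homo}[1]{\textup{\textsc{Hom}}\ensuremath{(#1)}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\ok}{\operatorname{ok}}
\newcommand{\runin}[1]{\medskip\noindent\textsf{\bfseries #1}\quad}

\title{A Short Proof of the Tight Bounds for Graph Homomorphism\\ Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
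The homomorphism problem for a fixed graph $H$ can be solved in time $\Ohs(s(H)^{\cw})$, where $\cw$ is the clique-width of the input and $s(H)$ is the signature number of $H$. Ganian, Hamm, Korchemna, Okrasa and Simonov proved this, together with matching lower bounds under the Strong Exponential Time Hypothesis for projective cores and for suitable products. We give short, self-contained proofs of both results under the same hypotheses. Our reduction starts from satisfiability, uses a single kind of gadget, and checks each clause once. It encodes blocks of variables by an antichain of tuples of signature sets, so that the inclusions enforced by edges become equalities.
\end{abstract}

\section{Introduction}

A map between the vertex sets of two graphs is a \emph{homomorphism} if it sends edges to edges. For a fixed target $H$, the problem \homo{H} asks whether a given graph $G$ has a homomorphism to $H$; complete targets give the usual coloring problems. By the dichotomy of Hell and Ne\v{s}et\v{r}il~\cite{HN90}, the problem is \textsf{NP}-complete for every loopless non-bipartite $H$ and is in \textsf{P} for all other targets.

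The Strong Exponential Time Hypothesis (SETH)~\cite{IP01} makes it possible to determine how the running time in the hard cases depends on the width of $G$. For treewidth, Lokshtanov, Marx and Saurabh~\cite{LMS18} showed that the best base of the exponent for $c$-\textsc{Coloring} is $c$. Okrasa and Rz\k{a}\.zewski~\cite{OR21} extended this to all targets that are projective cores, and to certain products. For clique-width, Lampis~\cite{Lampis20} showed that the best base for $c$-\textsc{Coloring} is $2^c-2$. Ganian, Hamm, Korchemna, Okrasa and Simonov~\cite{GHKOS} then found the corresponding invariant of a general target. It is the \emph{signature number} $s(H)$, which counts the non-empty common neighborhoods of non-empty vertex sets of $H$. These neighborhoods are called \emph{signature sets}.

\runin{Contribution.}
We give simpler proofs of the two theorems of~\cite{GHKOS}. The first is the upper bound.

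\begin{restatable}[\cite{GHKOS}]{theorem}{thmalgorithm}\label{thm:algorithm}
Let $H$ be a fixed graph with at least one edge. Given a $k$-expression of a graph $G$, one can decide whether $G\to H$ in time $\Ohs(s(H)^k)$.
\end{restatable}

The algorithms of~\cite{Lampis20,GHKOS} look ahead in the expression to find out which labels will still receive edges. We keep their idea of storing one signature set per label, but recurse from the root, which makes the look-ahead automatic.

The second theorem is the main result of~\cite{GHKOS}. Its hypothesis is defined in Section~\ref{sec:products}; it holds with $H_i=H$ for every non-trivial projective core $H$.

\begin{restatable}[\cite{GHKOS}]{theorem}{thmlowerbound}\label{thm:lower}
Let $H$ be a non-trivial core with prime factorization $H_1\times\dots\times H_m$, and suppose that $H$ is $H_i$-projective. Assume the SETH and let $\epsilon>0$. Then \homo{H} cannot be solved in time $\Ohs((s(H_i)-\epsilon)^{\cw(G)})$, nor in time $\Ohs((s(H_i)-\epsilon)^{k})$ when $G$ comes with a $k$-expression.
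\end{restatable}

The proof in~\cite{GHKOS} follows the plan of Lampis. It starts from his lower bound for constraint satisfaction over large domains and passes through a precolored version of \homo{H}. It builds gadgets for binary relations, and assembles these into implication gadgets and or-gadgets. The value of a variable is a signature set, and two occurrences are compared by a complete bipartite graph. Such a comparison enforces only an \emph{inclusion}, so values can drift. The whole list of constraints is therefore repeated many times, and a pigeonhole argument finds a stretch in which nothing changes.

Two changes make these steps unnecessary. First, we encode a block of Boolean variables by a tuple in which all signature sets occur equally often. Almost no information is lost, and no such tuple is coordinatewise contained in another. Hence nothing can drift, and each clause is checked once. Second, a power of the target, with one coordinate for each allowed choice, already selects one choice from an arbitrary list. The selected sets can be read directly from product sets of its vertices. One such power serves as the entire gadget for a block or a clause.

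Both changes have precedents. Powers of the target are the classical way to define relations from polymorphisms~\cite{Geiger68,BKKR69}, and they give the binary gadgets of~\cite{OR21,GHKOS}. Fixed-weight encodings were used by Cygan et al.~\cite{CDL16} to keep one partial solution from dominating another. Closest to our encoding is that of Hegerfeld and Kratsch~\cite{HK22}, who avoid repetition for \textsc{Deletion to $r$-Colorable} by prescribing how many twin classes lose each number of vertices. Grouping variables into blocks is standard~\cite{LMS18,Lampis20}, and the comparison by complete bipartite graphs is taken from~\cite{Lampis20,GHKOS}. What we add is the way these ideas are combined. The proofs below use no result of these papers as a black box.

\section{Preliminaries}

Graphs are finite and undirected. Targets and their factors may have loops, while input graphs do not. We write $K_1^*$ for a single vertex with a loop and $[k]$ for $\{1,\dots,k\}$. The notation $\Ohs$ hides factors polynomial in the input size. The SETH states that for every $\delta>0$ there is a $q$ such that satisfiability of $q$-CNF formulas with $n$ variables cannot be decided in time $\Ohs((2-\delta)^n)$.

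\subsection*{Homomorphisms and Cores}

We write $G\to H$ if $G$ has a homomorphism to $H$. A graph is a \emph{core} if all its homomorphisms to itself are automorphisms. A \emph{core of} $H'$ is an induced subgraph $H$ that is a core and satisfies $H'\to H$; in this case \homo{H'} and \homo{H} are the same problem. A graph is \emph{non-trivial} if it is loopless and not bipartite.

\subsection*{Signature Sets}

For a non-empty set $T\subseteq V(H)$, let $S(T)$ be the set of vertices adjacent to every vertex of $T$. The non-empty sets of this form are the \emph{signature sets} of $H$. They form the family $\cS(H)$, and $s(H)=|\cS(H)|$.

\begin{observation}\label{obs:sig}
Let $X,Y\in\cS(H)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $S(X)\in\cS(H)$ and $S(S(X))=X$.
\item If $H$ is loopless, then $X\cap S(X)=\emptyset$.
\item If $X\cap Y\neq\emptyset$, then $X\cap Y\in\cS(H)$.
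\end{enumerate}
\end{observation}
\begin{proof}
Write $X=S(T)$ and $Y=S(T')$. Since $T\subseteq S(X)$, the set $S(X)$ is non-empty and $S(S(X))\subseteq S(T)=X\subseteq S(S(X))$. A vertex of $X\cap S(X)$ is adjacent to itself. Finally, $X\cap Y=S(T\cup T')$.
\end{proof}

\subsection*{Clique-Width and Clique-Width Expressions}

A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ by four operations: $i(v)$ creates a vertex $v$ with label $i$; $\oplus$ takes a disjoint union; $\rho_{i\to j}$ changes label $i$ to $j$; and $\eta_{i,j}$, for $i\ne j$, adds all edges between labels $i$ and $j$. We write $G_\tau$ for the labeled graph built by an expression $\tau$. The \emph{clique-width} $\cw(G)$ is the least $k$ for which some $k$-expression builds $G$.

\section{Algorithm}

\thmalgorithm*
\begin{proof}
Let $\sigma$ be the given expression. Delete every $\eta_{i,j}$ that is applied to a graph with no vertex of label $i$ or no vertex of label $j$. For a subexpression $\tau$ and a tuple $A\in(\cS(H)\cup\{V(H)\})^k$, let $\ok(\tau,A)$ say that some homomorphism $G_\tau\to H$ maps the vertices of label $i$ into $A_i$, for every $i$. We want to evaluate $\ok(\sigma,(V(H),\dots,V(H)))$. Writing $A[i\leftarrow X]$ for $A$ with its $i$-th entry replaced by $X$, we have
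\begin{align*}
\ok(i(v),A)&=\text{true},\\
\ok(\tau_1\oplus\tau_2,A)&=\ok(\tau_1,A)\wedge\ok(\tau_2,A),\\
\ok(\rho_{i\to j}(\tau),A)&=\ok(\tau,A[i\leftarrow A_j]),\\
\ok(\eta_{i,j}(\tau),A)&=\textstyle\bigvee_{X,Y}\ok(\tau,A[i\leftarrow X,\ j\leftarrow Y]),
\end{align*}
where $X,Y$ range over the signature sets with $X\subseteq A_i$ and $Y\subseteq A_j\cap S(X)$.

The first three rules are immediate, and in the fourth the right side clearly implies the left. Conversely, take a homomorphism witnessing the left side, and let $U_i,U_j\neq\emptyset$ be the images of the two label classes. Put $X=A_i\cap S(U_j)$ and $Y=A_j\cap S(X)$. Then $U_i\subseteq X$ and $U_j\subseteq Y$. So $X$ and $Y$ are signature sets by Observation~\ref{obs:sig}(c), and the same homomorphism witnesses the right side.

We evaluate the recursion with memoization. For each $\tau$ there is a set $I_\tau\subseteq[k]$ such that every call $\ok(\tau,A)$ has $A_i\in\cS(H)$ for $i\in I_\tau$ and $A_i=V(H)$ for $i\notin I_\tau$. Indeed, $I_\sigma=\emptyset$, and on the way down $\oplus$ keeps the set, $\eta_{i,j}$ adds $i$ and $j$ to it, and $\rho_{i\to j}$ gives $i$ the status of $j$. Thus each subexpression receives at most $s(H)^k$ distinct calls, and each call makes a bounded number of further calls.
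\end{proof}

\section{On Products and Projectivity}\label{sec:products}

The \emph{direct product} $H_1\times\dots\times H_m$ has vertex set $V(H_1)\times\dots\times V(H_m)$, and two tuples are adjacent if they are adjacent in every coordinate. A graph on at least two vertices is \emph{prime} if it is not a product of two graphs both different from $K_1^*$. A \emph{prime factorization} expresses a graph as a product of prime graphs.

Let $H$ be a non-trivial core with prime factorization $H_1\times\dots\times H_m$. Write $H=K\times W$, where $K=H_i$ and $W$ is the product of the other factors ($W=K_1^*$ if $m=1$). Following~\cite{GHKOS}, we call $H$ \emph{$H_i$-projective} if $K$ is non-trivial and, for every $\ell\ge2$, every homomorphism $f\colon K^\ell\times W\to K$ that satisfies $f(u,\dots,u,y)=u$ for all $u,y$ is the projection onto one of the first $\ell$ coordinates. For $m=1$ this says that $H$ is a \emph{projective} core.

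Our gadget is the graph that appears in this definition. For a finite non-empty set $R$, let
\[
F_R=K^R\times W .
\]
Its vertices are the pairs $(x,y)$ with $x\colon R\to V(K)$ and $y\in V(W)$. The vertices with constant $x$ form the \emph{diagonal}. They induce a copy of $H$, which we identify with $H$. For $r\in R$ let $\pi_r(x,y)=x(r)$. For a map $h$ into $V(H)=V(K)\times V(W)$, let $h_K$ denote its first component.

\begin{observation}\label{obs:gadget}
Suppose that $H$ is $K$-projective.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep,leftmargin=*]
\item For each $r\in R$, the map $g_r(x,y)=(x(r),y)$ is a homomorphism $F_R\to H$ that is the identity on the diagonal.
\item If a homomorphism $h\colon F_R\to H$ is the identity on the diagonal, then $h_K=\pi_r$ for some $r\in R$.
\end{enumerate}
\end{observation}
\begin{proof}
(G1) is the definition of the product. (G2) is the definition of $K$-projectivity applied to $h_K$; for $|R|=1$ the diagonal is the whole graph.
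\end{proof}

\section{Hardness}

We now prove the lower bound.

\thmlowerbound*

Write $H=K\times W$ as above and put $s=s(K)$. From now on, signature sets are taken in $K$. By Observation~\ref{obs:sig}, $K$ has two disjoint signature sets, so $s\ge2$. Since $H$ has an edge, so does $W$. Fix an edge $ww'$ of $W$, possibly a loop.

Let $t$ be a positive multiple of $s$. A \emph{codeword} is a tuple $A=(A_1,\dots,A_t)\in\cS(K)^t$ in which every signature set occurs exactly $t/s$ times. Let $\cC$ be the set of codewords.

\begin{lemma}\label{lem:code}
The set $\cC$ has the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},nosep,leftmargin=*]
\item $|\cC|\ge s^t/(t+1)^s$.
\item If $A,A'\in\cC$ and $A_j\subseteq A'_j$ for all $j$, then $A=A'$.
\item For all $j\ne j'$ there are $A,A'\in\cC$ with $A_j\cap A_{j'}=\emptyset$ and $A_j\cap A'_j=\emptyset$.
\end{enumerate}
\end{lemma}
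\begin{proof}
The multinomial expansion of $s^t=(1+\dots+1)^t$ has at most $(t+1)^s$ terms. The largest is the one with equal parts, which is $|\cC|$. This gives (C1). The sum $\sum_j|A_j|$ is the same for all codewords, which gives (C2). For (C3), take a codeword $A$ with two disjoint signature sets in positions $j$ and $j'$, and swap them to obtain $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\epsilon<1$, so that $s-\epsilon>1$. As $\cw(G)\le k$, it suffices to refute an algorithm that is given a $k$-expression and runs in time $\Ohs((s-\epsilon)^k)$. By (C1) we can fix $t$ so large that $|\cC|\ge2(s-\epsilon)^t$. Let $p=\lfloor\log_2|\cC|\rfloor$. Then $2^p>(s-\epsilon)^t$, and so
\begin{equation}\label{eq:delta}
(s-\epsilon)^{t/p}=2-\delta
\end{equation}
for some $\delta>0$ that depends only on $H$ and $\epsilon$. Fix a surjection $\lambda\colon\cC\to\{0,1\}^p$.

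Let $q$ be any constant, and let $\phi$ be a $q$-CNF formula with $n$ variables and no empty clause. After adding fewer than $p$ unused variables, we may split the variables into a set $B$ of $n/p$ \emph{blocks} of size $p$. A codeword $A$ placed on a block assigns the truth values $\lambda(A)$ to its variables. For a clause $c$, let $B_c$ be the set of the at most $q$ blocks that contain its variables. Let $R_c$ be the set of maps $r\colon B_c\to\cC$ whose truth values satisfy $c$. Since $\lambda$ is surjective, $R_c\ne\emptyset$, and
\begin{equation}\label{eq:sat}
\phi\text{ is satisfiable}\iff\text{some }\gamma\colon B\to\cC\text{ has }\gamma|_{B_c}\in R_c\text{ for every clause }c.
\end{equation}

We construct a graph $G_\phi$ in three steps.
\begin{enumerate}
\item For each block $b$, take a copy $F^b$ of $F_\cC$. For $j\in[t]$, define in it the \emph{port}
\[
P_{b,j}=\{(x,w): x(A)\in A_j\text{ for all }A\in\cC\}.
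\]
\item For each clause $c$, take a copy $F^c$ of $F_{R_c}$. For $b\in B_c$ and $j\in[t]$, define in it the port
\[
Q_{c,b,j}=\{(x,w'): x(r)\in S(r(b)_j)\text{ for all }r\in R_c\}.
\]
\item Identify the diagonals of all gadgets with a single copy $D$ of $H$. For all $c$, $b\in B_c$ and $j\in[t]$, add all edges between $P_{b,j}$ and $Q_{c,b,j}$.
\end{enumerate}
By (C3), the ports $P_{b,1},\dots,P_{b,t}$ are pairwise disjoint and contain no diagonal vertex. In particular, step 3 creates no loop. Every port is a product of non-empty sets, so its projections are exactly its factors:
\begin{equation}\label{eq:ports}
\pi_A(P_{b,j})=A_j\quad(A\in\cC),\qquad\qquad \pi_r(Q_{c,b,j})=S(r(b)_j)\quad(r\in R_c).
\end{equation}

\begin{claim}\label{cl:forward}
If $\phi$ is satisfiable, then $G_\phi\to H$.
\end{claim}
\begin{proof}[Proof of Claim]
Take $\gamma$ as in~\eqref{eq:sat}. Map each $F^b$ by $g_{\gamma(b)}$, and each $F^c$ by $g_r$ with $r=\gamma|_{B_c}$. By (G1) these homomorphisms agree on $D$. By~\eqref{eq:ports} they send $P_{b,j}$ to $\gamma(b)_j\times\{w\}$ and $Q_{c,b,j}$ to $S(\gamma(b)_j)\times\{w'\}$. These two sets are completely adjacent in $H$, so the edges of step 3 are preserved as well.
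\end{proof}

\begin{claim}\label{cl:backward}
If $G_\phi\to H$, then $\phi$ is satisfiable.
\end{claim}
\begin{proof}[Proof of Claim]
Let $h\colon G_\phi\to H$. Since $H$ is a core, $h|_D$ is an automorphism. After composing $h$ with its inverse, we may assume that $h$ is the identity on $D$. By (G2), $h_K$ equals $\pi_{\gamma(b)}$ on $F^b$ for some $\gamma(b)\in\cC$, and it equals $\pi_{r_c}$ on $F^c$ for some $r_c\in R_c$.

Let $b\in B_c$ and $j\in[t]$. The ports $P_{b,j}$ and $Q_{c,b,j}$ are completely adjacent, and hence so are their images under $h_K$. By~\eqref{eq:ports} and Observation~\ref{obs:sig}(a),
\[
\gamma(b)_j\subseteq S\bigl(S(r_c(b)_j)\bigr)=r_c(b)_j .
\]
This holds for all $j$, so $\gamma(b)=r_c(b)$ by (C2). Thus $\gamma|_{B_c}=r_c\in R_c$ for every clause $c$, and~\eqref{eq:sat} applies.
\end{proof}

\begin{claim}\label{cl:width}
A $k$-expression of $G_\phi$ with $k=tn/p+\mathcal{O}(1)$ can be computed in polynomial time. The constant depends only on $H$, $\epsilon$ and $q$.
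\end{claim}
\begin{proof}[Proof of Claim]
Every gadget has at most $M=|V(K)|^{|\cC|^q}\,|V(W)|$ vertices, which is a constant. We use one label $(b,j)$ for each of the $tn/p$ ports $P_{b,j}$, one permanent label for each vertex of $D$, $M$ \emph{work} labels, and one \emph{dead} label.

Create $D$, and then add the gadgets one at a time, block gadgets first. To add a gadget, create its vertices outside $D$ with distinct work labels. Every vertex of the gadget is now alone in its label, so the edges of the gadget can be inserted one by one. If the gadget is $F^b$, relabel the vertices of each $P_{b,j}$ to $(b,j)$; this is possible because these ports are disjoint from each other and from $D$. If it is $F^c$, then for each vertex of each $Q_{c,b,j}$, join the label of that vertex to the label $(b,j)$. Finally, relabel all work labels to the dead label and go on to the next gadget.
\end{proof}

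By the three claims and~\eqref{eq:delta}, the assumed algorithm decides whether $\phi$ is satisfiable in time
\[
\Ohs\bigl((s-\epsilon)^{tn/p+\mathcal{O}(1)}\bigr)=\Ohs\bigl((2-\delta)^n\bigr).
\]
Since $\delta$ does not depend on $q$, this contradicts the SETH.
\end{proof}

\section{Summary and Concluding Remarks}

\runin{Extensions and Corollaries.}
Together, the two theorems give the classification with which~\cite{GHKOS} concludes.

\begin{theorem}[\cite{GHKOS}]\label{thm:main}
Let $H'$ be a fixed graph whose core $H$ is non-trivial and connected. Let $H_1\times\dots\times H_m$ be the prime factorization of $H$, and let $H_i$ be a factor with the largest signature number.
\begin{enumerate}[nosep]
\item Given a $k$-expression of the input, \homo{H'} can be solved in time $\Ohs(s(H_i)^k)$.
\item If $H$ is $H_i$-projective and the SETH holds, then there is no $\epsilon>0$ for which \homo{H'} can be solved in time $\Ohs((s(H_i)-\epsilon)^{\cw(G)})$.
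\end{enumerate}
\end{theorem}
\begin{proof}
We have $G\to H'$ if and only if $G\to H$, and this holds if and only if $G\to H_j$ for all $j\in[m]$. Apply Theorem~\ref{thm:algorithm} to each factor for the first statement, and Theorem~\ref{thm:lower} to $H$ for the second.
\end{proof}

In particular, $s(H)$ is the optimal base for every non-trivial projective core $H$. The signature sets of a complete graph are its non-empty proper vertex subsets, so for $H=K_c$ with $c\geq3$ this is the bound $2^c-2$ of Lampis~\cite{Lampis20}.

The hard instances have a simple shape. Their expressions add one vertex at a time, so the lower bound also holds for linear clique-width. Moreover, deleting $D$ and the edges of the $tn/p$ complete bipartite graphs between $P_{b,j}$ and $\bigcup_c Q_{c,b,j}$ leaves only components of bounded size. The price of using a single gadget is that this size is doubly exponential in $q$, whereas the gadgets of~\cite{GHKOS} are singly exponential in the arity of the constraints. This affects only the constant in Claim~\ref{cl:width}.

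\runin{Generalizations and Other Research Directions.}
Ganian et al.\ conjecture that the projectivity hypothesis in Theorem~\ref{thm:main} always holds, and note that this would follow from two conjectures of Larose and Tardif~\cite{LT01,Larose02}. We do not address that question. The hypothesis enters our argument only through (G2), so the reduction applies to any target for which gadgets with the same behavior on their ports can be found. It would be interesting to know whether such gadgets exist for the list version of the problem, whose complexity in terms of clique-width is left open in~\cite{GHKOS}.

\begin{thebibliography}{99}

\bibitem{BKKR69}
V.~G. Bodnarchuk, L.~A. Kaluzhnin, V.~N. Kotov, and B.~A. Romov.
Galois theory for Post algebras I, II.
\emph{Cybernetics}, 5:243--252 and 531--539, 1969.

\bibitem{CDL16}
M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh, and M.~Wahlstr\"om.
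On problems as hard as CNF-SAT.
\emph{ACM Trans. Algorithms}, 12(3):41, 2016.

\bibitem{GHKOS}
R.~Ganian, T.~Hamm, V.~Korchemna, K.~Okrasa, and K.~Simonov.
The fine-grained complexity of graph homomorphism parameterized by clique-width.
\emph{ACM Trans. Algorithms}, 20(3):19, 2024. Preliminary version in ICALP 2022. Our comparisons refer to arXiv:2210.06845.

\bibitem{Geiger68}
D.~Geiger.
Closed systems of functions and predicates.
\emph{Pacific J. Math.}, 27:95--100, 1968.

\bibitem{HK22}
F.~Hegerfeld and S.~Kratsch.
Towards exact structural thresholds for parameterized complexity.
In \emph{IPEC 2022}, volume 249 of LIPIcs, pages 17:1--17:20, 2022. arXiv:2107.06111.

\bibitem{HN90}
P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
\emph{J. Combin. Theory Ser. B}, 48(1):92--110, 1990.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

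\bibitem{Lampis20}
M.~Lampis.
Finer tight bounds for coloring on clique-width.
\emph{SIAM J. Discrete Math.}, 34(3):1538--1558, 2020.

\bibitem{Larose02}
B.~Larose.
Families of strongly projective graphs.
\emph{Discuss. Math. Graph Theory}, 22:271--292, 2002.

\bibitem{LT01}
B.~Larose and C.~Tardif.
Strongly rigid graphs and projectivity.
\emph{Multiple-Valued Logic}, 7:339--361, 2001.

\bibitem{LMS18}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Trans. Algorithms}, 14(2):13, 2018.

\bibitem{OR21}
K.~Okrasa and P.~Rz\k{a}\.zewski.
Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs.
\emph{SIAM J. Comput.}, 50(2):487--508, 2021.

\end{thebibliography}
\end{document}
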